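\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\swapnumbers
\newtheorem{tm}{Theorem}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\newtheorem{clm}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\SC}{\Sigma_1^{\mathrm{Card}}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\sats}{\models}
\newcommand{\HC}{\mathrm{HC}}
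\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\es}{\mathbb{E}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ph}{\mathfrak{P}}
\newcommand{\dthree}{\boldsymbol{\delta}^1_3}

\title{Power $\Sigma_1$ in Card in mice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Schlutzenberg found a proper class premouse with two Woodin cardinals, not
known to be iterable, in which the power set operation is $\Sigma_1$ in the
predicate $\Card$. We show that in every short extender mouse $M$ modelling
ZFC, whatever its large cardinals, the power set operation is $\Sigma_1$ in
$\Card$ and the parameter $M|\om_1^M$. In general this parameter cannot be
omitted, or replaced by ordinals. We do remove it in a canonical iterable
mouse with two Woodin cardinals and a proper class of measurables, and in a
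proper class premouse with three Woodin cardinals.
\end{abstract}

In \cite{VW}, V\"a\"an\"anen and Welch study the question of when the
cardinals determine the power set operation, with extender models as their
main examples. Let $\Card$ be the class of infinite cardinals. A relation $R$
is \emph{$\SC$ in the parameter $p$} iff for some $\Sigma_1$ formula $\varphi$
whose only non-logical symbol is $\in$,
\[ R(\vec x)\iff\exists\alpha\in\OR\ \big[\varphi(\vec x,p,\Card\cap\alpha)\big].\]
It is \emph{$\SC$} iff no parameter is needed. By \emph{power} we mean the
relation ``$y=\pow(x)$''. V\"a\"an\"anen and Welch prove that power is $\SC$
in every proper class mouse which has no inner model with a Woodin cardinal,
and ask how far this can be extended. In \cite{two}, Schlutzenberg observes
that power is $\SC$ in $M_1$. His main theorem is that if $M_2^\#$ exists, then
power is $\SC$ in some proper class premouse with two Woodin cardinals. That
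premouse is found by minimizing certain ordinals, and the proof does not make
it iterable. He asks whether $M_2$ has the property, and whether the property
is consistent with two Woodin cardinals and a measurable above them.

Our first theorem covers the whole short extender hierarchy, including
non-tame mice and mice with superstrong cardinals, at the price of a parameter
of size $\aleph_1$. For a premouse $M$ write $\mm^M=M|\om_1^M$.

\begin{tm}\label{tm:all}
Let $M$ be a $(0,\om_1+1)$-iterable premouse modelling $\ZFC$. Then $M\sats$
``power is $\SC$ in the parameter $\mm^M$''. The same holds for the class of
proper segments of $M$, and the defining formulas do not depend on $M$.
\end{tm}

The next two theorems are parameter-free. Let $u_2$ be the second uniform
indiscernible, $\dthree$ the third projective ordinal, and
\[ \zeta=\om_2\cdot u_2+\dthree.\]
Let $T$ be the theory $\ZFC$ + ``there are two Woodin cardinals'' + ``for
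each $\beta<\zeta$ there is a proper class of measurable cardinals of
Mitchell order $>\beta$''.

\begin{tm}\label{tm:iterable}
Suppose that $M_3^\#$ exists and is fully iterable. Then the minimal proper
class mouse modelling $T$ satisfies ``power is $\SC$''. In particular, this
holds in an iterable mouse with two Woodin cardinals and a proper class of
measurable cardinals.
\end{tm}

\begin{tm}\label{tm:three}
Suppose that $M_3^\#$ exists and is $(0,\om_1+1)$-iterable. Then some proper
class premouse satisfies $\ZFC$ + ``there are three Woodin cardinals'' +
``power is $\SC$''.
\end{tm}

So the second question of \cite{two} has a positive answer, witnessed by a
canonical inner model. On the other hand, Theorem \ref{tm:all} is false without
its parameter, and it fails just past $M_1$.

\begin{tm}\label{tm:fail}
Suppose that $M_1^\#$ exists and is $(0,\om_1+1)$-iterable. Then in the mouse
$L[M_1^\#]$, power is not $\SC$, even in ordinal parameters.
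\end{tm}

\begin{rem}
We do not decide whether power is $\SC$ without parameters in $M_2$, or in
$M_n$ for any $n\geq2$. For $n<\om$, the premouse $\mm^{M_n}$ is definable over
$\HC^{M_n}$ by \cite{pwim}. So Theorem \ref{tm:all} shows that in $M_n$, power
is $\SC$ in the parameter $\RR$, and it is $\SC$ outright iff $\{\RR\}$ is. For
$n=2,3$ the single ordinal parameter $\zeta$ suffices, by Lemma \ref{lem:reals}.
\end{rem}

\begin{rem}
Schlutzenberg \cite{def} proved that $\es^M$ is $\Delta_2$-definable over the
universe of $M$ from $\mm^M$. That definition has the true power set operation
at its disposal, so it does not give Theorem \ref{tm:all}. What we need is a
way of recognizing the segments of $M$ which project to a cardinal $\kappa$,
knowing only $M|\kappa$. For regular $\kappa$ this is due to Jensen
\cite{stack}, and for the core model see \cite{GSS}. Adolf \cite{adolf} shows
that the stack of mice over a premouse whose height has uncountable cofinality
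is unique, and explains why this can fail at cofinality $\om$. Lemma
\ref{lem:stack} below treats all uncountable cardinals of a mouse. Its phalanx,
and the method of lifting trees on it, are adapted from \cite[\S2]{def}.

The use of $u_2$ to identify the Martin-Solovay tree, and the minimization in
the proof of Theorem \ref{tm:three}, come from \cite{two}. In Theorem
\ref{tm:iterable} the measurable cardinals take the place of the minimization,
which lets us keep iterability.
\end{rem}

Our conventions are those of \cite{def}. In particular, premice have
Mitchell-Steel indexing, and extenders of superstrong type are allowed. For
basic comparison theory see \cite{outline}. We write $M||\alpha$ for
$M|\alpha$ without its active extender. An \emph{$\om$-premouse} is a sound
premouse projecting to $\om$. A set-sized premouse $K$ is
\emph{cardinal-correct} iff it has no largest cardinal and
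$\Card^K=\Card\cap\OR^K$. This is a $\SC$ property of $K$.

For Theorem \ref{tm:all} we quote two facts. The first is the case $k=0$ of
\cite[Lemma 2.3]{def}.

\begin{fact}\label{fact:hull}
Let $M$ be a $(0,\om_1+1)$-iterable premouse, $\nu<\theta<\OR^M$ be infinite
cardinals of $M$, and $r\in M|\theta$. Then there is a finite $q\sub\theta$
such that $r\in\Hull_1^{M|\theta}(\nu\cup\{q\})$, and the transitive collapse
$H$ of this hull satisfies $H\pins M$ and $\rho_1^H=\nu$.
\end{fact}

\begin{fact}\label{fact:jensen}
Proper segments of $(0,\om_1+1)$-iterable premice satisfy $\om$-condensation,
as defined in \cite[\S1]{def}; see \cite[Theorem 5.2]{inherit}. If $\kappa$ is
regular and uncountable, and $P,P'$ are sound premice satisfying
$\om$-condensation, with $P|\kappa=P'|\kappa$ and
$\rho_\om^P=\rho_\om^{P'}=\kappa$, then $P\ins P'$ or $P'\ins P$ (Jensen; see
\cite[\S3]{stack} and \cite[\S3]{def}).
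\end{fact}

Fix $M$ as in Theorem \ref{tm:all} and let $\mm=\mm^M$. The universe of $\mm$
is $\HC^M$. Although $M$ may know little of its own iteration strategy, it can
use $\mm$ as a list of premice which are iterable in $V$.

\begin{dfn}
Work in $M$. A premouse $P$ is \emph{certified} iff every countable premouse
which embeds elementarily into $P$ also embeds elementarily into a proper
segment of $\mm$.
\end{dfn}

\begin{lem}\label{lem:cert}
In $M$, being certified is absolute to transitive models of $\ZFC^-$ having
$\mm$ as an element, and every proper segment of $M$ is certified.
\end{lem}
\begin{proof}
Each countable premouse $\bar P$ belongs to $\mm$ and is countable there. The
existence of an elementary embedding of $\bar P$ into a given structure is
equivalent to the illfoundedness of the tree of finite approximations to one.
This gives the absoluteness.

Let $P\pins M$ and let $e:\bar P\to P$ be elementary, with $e\in M$ and
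$\bar P$ countable in $M$. Apply Fact \ref{fact:hull} with $\nu=\om$, with
$\theta$ large, and with $r$ consisting of $P$ and an enumeration of $\rg(e)$
in type $\om$. If $\tau:H\to M|\theta$ is the uncollapse, then
$\tau^{-1}\circ e$ embeds $\bar P$ elementarily into
$\tau^{-1}(P)\pins H\pins\mm$.
\end{proof}

\begin{lem}\label{lem:stack}
Let $\kappa$ be an uncountable cardinal of $M$. Let $N\in M$ be a passive
certified premouse modelling $\ZFC^-$, with largest cardinal $\kappa$ and
$N|\kappa=M|\kappa$. Then $N=M||\OR^N$.
\end{lem}
\begin{proof}
We will twice use the following consequence of certification.
\begin{enumerate}[label=($*$)]
\item If $N^*$ is a premouse which is countable in $M$, and $M$ has an
elementary embedding $N^*\to N$, then $N^*$ is $(0,\om_1+1)$-iterable in $V$.
\end{enumerate}
The segments $P\pins N$ with $\rho_\om^P=\kappa<\OR^P$ are cofinal in $N$. Fix
one. It suffices to show that $P\pins M$.

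Suppose first that $\kappa$ is a successor cardinal of $M$. Then $M\sats$ ``$P$
satisfies $\om$-condensation''. For otherwise we can take, in $M$, a countable
hull containing $N$, $P$ and a counterexample, and contradict ($*$) and Fact
\ref{fact:jensen}. Choose $P'\pins M$ with $\rho_\om^{P'}=\kappa$ and
$\OR^{P'}>\OR^P$. By Fact \ref{fact:jensen}, applied in $M$, we have $P\pins P'$.

So suppose that $\kappa$ is a limit cardinal of $M$. Let $\theta$ be a
successor cardinal of $M$ with $N\in M|\theta$. By Fact \ref{fact:hull} there
are a passive $\bar M\pins\mm$ with $\rho_1^{\bar M}=\om$, a finite
$q\sub\theta$, and a $\Sigma_1$-elementary $\pi:\bar M\to M|\theta$ with
\[ N,P,\kappa\in\rg(\pi)=\Hull_1^{M|\theta}(\{q\}). \]
Note that $\pi\in M$. Let $\pi(\bar N,\bar P,\bar\kappa)=(N,P,\kappa)$. Then
$\bar\kappa$ is a limit cardinal of $\bar M$ and the largest cardinal of
$\bar N$, and $\bar M|\bar\kappa=\bar N|\bar\kappa$. We will show that
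$\bar P\pins\bar M$, which suffices.

Let $\ph$ be the phalanx $(\bar M,\bar N,\bar\kappa)$, with degree $0$ on both
models. Thus a tree on $\ph$ takes its first extender from $\bar N$, uses only
extenders of length $>\bar\kappa$, and applies those with critical point
$<\bar\kappa$ to $\bar M$. Otherwise it follows the rules for $0$-maximal trees.

\begin{clm}
$\ph$ is $(\om_1+1)$-iterable in $V$.
\end{clm}
\begin{proof}
Work in $M$. Let $\mu<\bar\kappa$ be an infinite cardinal of $\bar M$, and let
$\nu=\pi(\mu)^{+M}$. Fact \ref{fact:hull}, with $r=q$, gives a passive
$M_\mu\pins M$ with $\rho_1^{M_\mu}=\nu$, and an uncollapse
$\tau:M_\mu\to M|\theta$ with $\nu\cup\rg(\pi)\sub\rg(\tau)$. Put
\[ \sigma_\mu=\tau^{-1}\circ\pi:\bar M\to M_\mu. \]
This map is $\Sigma_1$-elementary and agrees with $\pi$ on
$\bar M|\mu^{+\bar M}$. Also $\nu<\OR^{M_\mu}<\nu^{+M}<\kappa$, so
$M_\mu\pins N$.

Still in $M$, let $N^*$ be countable and transitive and $e:N^*\to N$ be
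elementary, with $\pi``\bar N\sub\rg(e)$ and
$\{M_\mu\}\cup\rg(\sigma_\mu)\sub\rg(e)$ for every $\mu$. Let
\[ \psi=e^{-1}\circ(\pi\rest\bar N),\qquad M^*_\mu=e^{-1}(M_\mu),\qquad
\sigma^*_\mu=e^{-1}\circ\sigma_\mu. \]
Then $\psi:\bar N\to N^*$ is elementary and $M^*_\mu\pins N^*$. The maps
$\sigma^*_\mu$ and $\psi$ agree on $\bar M|\mu^{+\bar M}$, and
\[ \rho_1^{M^*_\mu}=\rho_\om^{M^*_\mu}=\psi(\mu)^{+N^*}<\OR^{M^*_\mu}. \]

By ($*$), $N^*$ is iterable in $V$. We lift a tree $\Uu$ on $\ph$ to a
$0$-maximal tree $\Uu^*$ on $N^*$, by the copying construction used for the
cofinal case in \cite[\S2]{def}. There will be copy maps
\[ \psi_\alpha:M^\Uu_\alpha\to S_\alpha\ins M^{\Uu^*}_\alpha,\]
starting with $\psi_0=\psi$, and all agreeing with $\psi$ on
$\bar N|\bar\kappa$. Let $E=E^\Uu_\alpha$, let $E^*$ be its copy under
$\psi_\alpha$, and let $\mu=\crit(E)$.

Suppose $\mu<\bar\kappa$. Then $E$ is total over $\bar M$ and is applied to
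it, while $E^*$ is total over $N^*$ and is applied to it. Set
$S_{\alpha+1}=i^{N^*}_{E^*}(M^*_\mu)$ and
\[ \psi_{\alpha+1}\big([a,f]^{\bar M}_E\big)
=[\psi_\alpha(a),\sigma^*_\mu(f)]^{N^*}_{E^*}. \]
The Shift Lemma applies because $\sigma^*_\mu$ and $\psi_\alpha$ agree on
$\pow(\mu)\cap\bar M$. Since $\psi(\mu)^{+N^*}<\OR^{M^*_\mu}$, we have
$\lh(E^*)<\OR^{S_{\alpha+1}}$, even if $E^*$ is of superstrong type. So the
lengths of the copied extenders remain monotone.

If $\mu\geq\bar\kappa$, we copy as usual. The only point to note arises when
$E$ is applied without a drop to $M^\Uu_\beta$, and
$S_\beta\pins M^{\Uu^*}_\beta$ is an image of some $M^*_{\mu'}$. Then
$\rho_1^{S_\beta}$ is a cardinal of $M^{\Uu^*}_\beta$. If $\crit(E^*)$ is below
it, then $\Uu^*$ does not drop, and $S_{\alpha+1}$ is the image of $S_\beta$.
Otherwise $\Uu^*$ drops exactly to $S_\beta$, with degree $0$, and
$S_{\alpha+1}=M^{\Uu^*}_{\alpha+1}$.

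Every drop in $\Uu$ is matched by a drop in $\Uu^*$. So by following a
strategy for $N^*$ at limit stages we obtain a strategy for $\ph$.
\end{proof}

In $V$, compare $\bar M$ with $\ph$. Let $\Tt$ and $\Uu$ be the trees on
$\bar M$ and $\ph$, with last models $R$ and $S$ respectively. All extenders
used have length $>\bar\kappa$, so all models of both trees have the same reals
as $\bar M$.

\begin{clm}
$\Uu$ is trivial and $\bar N\ins R$.
\end{clm}
\begin{proof}
Suppose $R\pins S$. Then $R$ is sound, so $\Tt$ is trivial, as
$\rho_1^{\bar M}=\om$. But then $S$ contains a real not in $\bar M$. So
$S\ins R$.

Suppose the main branch of $\Uu$ drops, or is above $\bar M$. Then $S$ is
unsound, so $S=R$ and $\Tt$ is non-trivial. On each main branch, consider the
part after the last drop in model or degree, or the whole branch if there is
no drop. Because $\bar M$ is sound and $\rho_1^{\bar M}=\om$, the embedding along
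each of these parts is the core embedding of $S$. So the first extenders used
along the two parts are compatible. This is impossible in a comparison, just as
in the proof of \cite[Theorem 3.11]{outline}.

So the main branch of $\Uu$ is above $\bar N$ and does not drop. If $\Uu$ is
non-trivial then $\bar\kappa<\lh(E^\Uu_0)<\OR^{\bar N}$. Since $\bar\kappa$ is
the largest cardinal of $\bar N$, every extender of $\Uu$ which is applied to
$\bar N$ then causes a drop. Hence $\Uu$ is trivial.
\end{proof}

So $\bar P\pins R$. If $\Tt$ is trivial we are done. Otherwise
$\bar\kappa^{+R}\leq\lh(E^\Tt_0)$. As $\bar P$ projects to $\bar\kappa$, it is a
proper segment of $R||\lh(E^\Tt_0)=\bar M||\lh(E^\Tt_0)$, and again
$\bar P\pins\bar M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:all}]
Work in $M$. Call $K$ \emph{good} iff $K$ is a cardinal-correct premouse,
$K|\om_1=\mm$, and every proper segment of $K$ is certified. By Lemma
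\ref{lem:cert}, goodness is $\SC$ in $\mm$, and $M|\theta$ is good for each
uncountable limit cardinal $\theta$.

Conversely, let $K$ be good. We show by induction that $K|\kappa=M|\kappa$ for
all uncountable cardinals $\kappa\leq\OR^K$. For $\kappa=\om_1$ this is given.
Limit stages are immediate, since cardinals do not index extenders. If
$K|\kappa=M|\kappa$ and $\kappa<\OR^K$, then $\kappa^{+K}=\kappa^+$, and Lemma
\ref{lem:stack} applied to $K|\kappa^+$ gives $K|\kappa^+=M|\kappa^+$.

So $P\pins M$ iff $P\pins K$ for some good $K$. The universe of a good $K$ is
$\her_{\OR^K}$. Therefore $y=\pow(x)$ iff there is a good $K$ with $x,y\in K$
and $K\sats$ ``$y=\pow(x)$''.
\end{proof}

We turn to the parameter-free results, where the task is to identify $\mm$.
Recall that a premouse is \emph{$3$-small} iff none of its active segments has
three Woodin cardinals below the critical point of its active extender. By
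\emph{$\Pi^1_4$-iterability} we mean the weak iterability condition for
$3$-small premice from \cite{pwim}, which is $\Pi^1_4$ in the codes.

\begin{fact}[Steel, Woodin; see \cite{pwim}]\label{fact:M3}
$M_3$ satisfies ``an $\om$-premouse is a segment of me iff it is $3$-small and
$\Pi^1_4$-iterable''. Every mouse modelling $\ZFC$ + ``there are two Woodin
cardinals with a measurable above them'' is $\Sigma^1_4$-correct.
\end{fact}

\begin{dfn}
A premouse is \emph{adequate} iff it has no largest cardinal and satisfies the
following: every real has a sharp; $\boldsymbol\Delta^1_2$-determinacy holds;
and an $\om$-premouse is a segment of me iff it is $3$-small and
$\Pi^1_4$-iterable.
\end{dfn}

An adequate premouse satisfies CH, and hence ``$u_2,\dthree<\om_2$''. So among
adequate premice with the same $\om_2$, comparing the values of $\zeta$ amounts
to comparing the pairs $(u_2,\dthree)$ lexicographically.

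\begin{lem}\label{lem:reals}
Work in an adequate premouse $W\sats\ZFC$. Let $K$ be an adequate
cardinal-correct premouse with $\zeta^K\geq\zeta$. Then $\mm^K=\mm^W$.
\end{lem}
\begin{proof}
Correctness below means correctness in $W$. The first claim is essentially
from \cite{two}.

\begin{clm}\label{clm:three}
$u_2^K=u_2$, and $K$ is $\Sigma^1_3$-correct.
\end{clm}
\begin{proof}
Since $\om_1\in K$, the sharps of $K$ are true sharps. Write $\iota(x,\alpha)$
for the least Silver indiscernible of $L[x]$ above $\alpha$. The formula
$u_{n+1}=\sup_{x\in\RR}\iota(x,u_n)$ holds in both $W$ and $K$. Hence
$u_2^K\leq u_2$, and equality holds as $\zeta^K\geq\zeta$.

So for each real $y$ there is a real $x\in K$ with
$\iota(y,\om_1)<\iota(x,\om_1)$. By indiscernibility in $L[x^\#,y^\#]$, we get
$\iota(y,u_n)<\iota(x,u_n)$ for all $n\geq1$. Inductively, $u_n^K=u_n$ for all
$n$. Therefore every ordinal below $u_\om$ has the form
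$t^{L[x]}(x,u_1,\ldots,u_n)$ with $x\in\RR\cap K$, and $K$ computes the shift
maps on $u_\om$ correctly. These maps determine the Martin-Solovay tree $T_2$
\cite{MS}, so $T_2^K=T_2$. In each of the two models this tree projects to the
universal $\Pi^1_2$ set. The claim follows by absoluteness of wellfoundedness.
\end{proof}

\begin{clm}
$K$ is $\Sigma^1_4$-correct.
\end{clm}
\begin{proof}
Let $G$ be the standard complete $\Pi^1_3$ set, and let $\phi$ be the regular
$\Pi^1_3$-norm on $G$ given by first periodicity. It maps onto $\dthree$; see
\cite[4C, 6B]{mosch}. By Claim \ref{clm:three}, the prewellorder which $K$
associates to this norm is the restriction of the true one to $G\cap K$. So
$\phi``(G\cap K)$ has ordertype $(\dthree)^K$. But $(\dthree)^K\geq\dthree$,
because $\zeta^K\geq\zeta$ and $u_2^K=u_2$. Hence $\phi``(G\cap K)$ is cofinal
in $\dthree$.

Let $a\in\RR\cap K$, and suppose that $\exists w\,[f(a,w)\in G]$, where $f$ is
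recursive. Then for some $x\in G\cap K$,
\[ \exists w\ \big[f(a,w)\in G\text{ and }\phi(f(a,w))\leq\phi(x)\big]. \]
Since $x\in G$, this statement is $\Sigma^1_3(a,x)$. So it has a witness in
$K$. Thus $\Sigma^1_4$ statements go down to $K$. They go up by Claim
\ref{clm:three}.
\end{proof}

Each $\om$-premouse $P\pins K$ is $3$-small and $\Pi^1_4$-iterable in $K$,
hence in $W$, and so $P\pins W$. These $P$ are cofinal in $\mm^K$, which has
height $\om_1$. So $\mm^K=\mm^W$.
\end{proof}

It remains to ensure the inequality $\zeta^K\geq\zeta$ without mentioning
$\zeta$. The theory $T$ is designed for this. If $\zeta^K$ is too small, then
the measures of $K$ are too weak for $K$ to compute successor cardinals
correctly.

For a premouse $P$, let $o^P(\mu)$ be the ordertype of the set of indices of
$P$-total normal measures on $\mu$ in $\es^P$. We use Mitchell's theorem that
Mitchell orders are realized in mice, in its form relative to a set; see
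\cite{mitchell} and \cite{zeman}.

\begin{fact}\label{fact:mitchell}
Assume $\ZFC$. Let $\eta$ be an uncountable cardinal, $A$ a passive premouse
of height $\eta$, and $\beta<\eta$. Suppose some measurable cardinal above
$\eta$ has Mitchell order $>\beta$. Then there is an iterable passive premouse
$Q$ over $A$, of size $\eta$, such that $Q\sats\ZFC^-$, all extenders of $Q$
above $A$ are normal measures, and $o^Q(\mu)\geq\beta$ for some $\mu>\eta$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{tm:iterable}]
Call an active premouse $P$ a \emph{$T$-sharp} iff $P|\crit(F^P)\sats T$. Some
segment of $M_3$ is a $T$-sharp, as $M_3$ has measures of order $\zeta^{M_3}$
between its second and third Woodin cardinals. Let $P$ be the least such
segment, and let $M=P|\crit(F^P)$. The minimal proper class mouse modelling $T$
is the model left behind by iterating $F^P$ out of the universe. It is an
elementary extension of $M$, so it suffices to show that $M\sats$ ``power is
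$\SC$''. By Theorem \ref{tm:all}, we need only see that $\{\mm^M\}$ is $\SC$ in
$M$. Note that $M$ is adequate, by Fact \ref{fact:M3} and because $M\pins M_3$.

Work in $M$. Call $(K,\eta)$ a \emph{witness} iff $K$ is an adequate
cardinal-correct premouse, $\eta\in K$ is a cardinal above $\om_3$, and:
\begin{enumerate}[label=(\roman*)]
\item\label{w1} every extender in $\es^K$ with index $>\eta$ is a normal
measure with critical point $>\eta$,
\item\label{w2} $o^R(\mu)\leq\zeta^K$ for all $R\pins K$ and all $\mu>\eta$,
\item\label{w3} $K|\eta^+$ is iterable above $\eta$.
\end{enumerate}
By \ref{w1}, the iterations in \ref{w3} are linear. So \ref{w3} is absolute to
transitive models of $\ZFC^-$ which have $K$, and hence $\om_1$, as an element.
Being a witness is therefore $\SC$.

\begin{clm}
There is a witness.
\end{clm}
\begin{proof}
Let $\eta$ be the second Woodin cardinal of $M$, and let $K=M|\theta$, where
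$\theta>\eta$ is a limit cardinal. If \ref{w2} failed, then the segment of $M$
whose active extender is the measure of order $\zeta$ on the offending $\mu$
would be a $T$-sharp. This contradicts the choice of $P$. Since $M$ is
$3$-small, no extender with index $>\eta$ has critical point $\leq\eta$. An
extender with critical point $\mu>\eta$ and more than one generator would, by
the initial segment condition, give a segment $R$ with $o^R(\mu)\geq\mu>\zeta$.
So \ref{w1} holds. Finally, \ref{w3} holds because $M$ is iterable in $V$.
\end{proof}

\begin{clm}
If $(K,\eta)$ is a witness then $\zeta^K\geq\zeta$.
\end{clm}
\begin{proof}
Suppose not. Since $\zeta$ is a limit ordinal, $\beta=\zeta^K+1<\zeta<\eta$.
As $T$ holds, Fact \ref{fact:mitchell} applies to $\beta$ and $A=K|\eta$. Let
$Q$ be the resulting mouse. By \ref{w1} and \ref{w3}, we can regard
$J=K|\eta^+$ as an iterable premouse over $A$. Compare $Q$ with $J$.

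Since $K$ is cardinal-correct, $J$ has height $\eta^+$ and largest cardinal
$\eta$. So as soon as an extender is used on either side, the $J$-side is
confined to a proper segment of $J$ which projects to $\eta$. The comparison
therefore ends before stage $\eta^+$, with last models $Q'$ and $J'$, where
$Q'$ has size $\eta$. If $J'=J$ then $Q'\pins J'$, by cardinality. Otherwise the
$J$-side drops, so $J'$ is unsound and the $Q$-side does not drop, and again
$Q'\pins J'$.

In either case $Q'$ is a non-dropping iterate of $Q$, so $o^{Q'}(\mu)\geq\beta$
for some $\mu>\eta$. But \ref{w2} is a $\Pi_1$ property of $J$ and its segments,
with parameters $\eta$ and $\zeta^K$, which the iteration fixes. So it holds of
$J'$, a contradiction.
\end{proof}

By Lemma \ref{lem:reals}, $x=\mm^M$ iff $x=\mm^K$ for some witness $(K,\eta)$.
So $\{\mm^M\}$ is $\SC$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:three}]
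Let $\sigma$ be the sentence of the premouse language asserting:
\begin{enumerate}[label=(\alph*)]
\item I am adequate,
\item I have exactly three Woodin cardinals, and if $\delta$ is the largest,
then I have no extenders indexed at or above $\delta$, and my cardinals above
$\delta$ are exactly the $\delta^{+k}$ for $1\leq k<\om$,
\item\label{s3} all my proper segments are certified, and the statement of
Lemma \ref{lem:stack} holds with me in place of $M$.
\end{enumerate}
Call $K$ \emph{$M_3$-like} iff $K\sats\sigma$ and $L[K]$ is a premouse having
$K$ as a segment and $\OR^K$ as a cardinal. By Fact \ref{fact:M3} and Lemmas
\ref{lem:cert} and \ref{lem:stack}, $M_3$ has an $M_3$-like segment. Choose an
$M_3$-like $K_0$ for which the tuple $(\om_1,u_2,\dthree,\delta)$, as computed
in $K_0$, is lexicographically least. Let $N=L[K_0]$ and $\delta=\delta^{K_0}$.
Then $N$ is adequate, models $\ZFC$, and has three Woodin cardinals.

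Work in $N$, and let $K\sats\sigma$ be a cardinal-correct premouse. We show
that $K=K_0$. We have $K=L_\theta[K|\delta^K]$ for a cardinal
$\theta>\delta^K$. By condensation for relative constructibility, $K$ contains
all bounded subsets of $\theta$ which lie in $L[K]$. So $K$ is $M_3$-like.
Since $K$ computes $\om_1$ and $\om_2$ correctly, the choice of $K_0$ gives
$\zeta^K\geq\zeta$. By Lemma \ref{lem:reals}, $\mm^K=\mm^N$. So $K$ and $K_0$
agree on the first three coordinates of the tuple, and hence
$\delta^K\geq\delta$.

The proper segments of $K$ are certified in $K$, and so in $N$, by
absoluteness. Using \ref{s3} in $K_0$, the induction in the proof of Theorem
\ref{tm:all} now gives $K|\delta^+=N|\delta^+$. So the three Woodin cardinals
of $N$ are Woodin in $K$. It follows that $\delta^K=\delta$ and $K=K_0$.

Thus $\{K_0\}$ is $\SC$ in $N$. For every cardinal $\theta>\OR^{K_0}$ we have
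$L_\theta[K_0]=\her_\theta$. So $y=\pow(x)$ iff $L_\theta[K_0]\sats$
``$y=\pow(x)$'' for some such $\theta$, and this is $\SC$.
\end{proof}

Finally we show that a parameter is needed in Theorem \ref{tm:all}. We combine
V\"a\"an\"anen's observation that power is not $\SC$ after adding a Cohen real
(see \cite[\S1]{VW}) with the following standard fact. It follows by Martin's
cone argument from the determinacy proofs in \cite{neeman}.

\begin{fact}\label{fact:cone}
If $x$ is a real and $M_1^\#\in L[x]$, then $L[x]$ and $L[M_1^\#]$ satisfy the
same sentences of set theory.
\end{fact}

\begin{proof}[Proof of Theorem \ref{tm:fail}]
Let $N=L[M_1^\#]$. Suppose that $\varphi$ is a $\Sigma_1$ formula and $N\sats$
``for some ordinal $\gamma$, $\varphi$ gives a $\SC$ definition of power in the
parameter $\gamma$''. Since $\RR\cap N$ is countable, there is a Cohen real $c$
over $N$. By Fact \ref{fact:cone}, $N[c]$ satisfies the same sentence. Let
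$\gamma$ witness this. By homogeneity, $\varphi$ and $\gamma$ define power in
every Cohen extension of $N$.

Let $c_0$ be the even part of $c$, and $y=\pow(\om)\cap N[c_0]$. Then for some
$\alpha$,
\[ N[c_0]\sats\varphi(\om,y,\gamma,\Card\cap\alpha). \]
The models $N[c_0]\sub N[c]$ have the same cardinals and $\varphi$ is
$\Sigma_1$, so this also holds in $N[c]$. Hence $y=\pow(\om)\cap N[c]$. But
$c\notin y$, a contradiction.
\end{proof}

The following questions remain. For $n=2$, the first is equivalent to the first
question of \cite{two}.

\begin{ques}
Let $2\leq n<\om$. Is $\{\RR\}$ a $\SC$ set in $M_n$?
\end{ques}

\begin{ques}
Is there, for every $n<\om$, an iterable proper class mouse with $n$ Woodin
cardinals in which power is $\SC$ without parameters?
\end{ques}

\end{document}
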